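\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Dsg}{\mathsf{D}_{\rm sg}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\thick}{\operatorname{thick}}
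\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HC}{\operatorname{HC}}
\renewcommand{\mod}{\operatorname{mod}}

\begin{document}
\title{On silting complexes and derived equivalences of Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, in any characteristic, that a basic algebra derived equivalent to a finite dimensional Jacobian algebra is Jacobian exactly when it is Gorenstein of dimension at most one. Hence selfinjective Jacobian algebras, with loops allowed, are closed under derived equivalence, which answers a question of Mizuno. We also determine exactly when an Okuyama--Rickard complex realizes the mutation of a quiver with potential, without assuming selfinjectivity.
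\end{abstract}
\maketitle

\section{Introduction}
The relations of a Jacobian algebra are the cyclic derivatives of a single potential \cite{DWZ}. This is a condition on a presentation of the algebra, and presentations change drastically under derived equivalences. So it is natural to ask when the endomorphism algebra of a tilting or silting complex over a Jacobian algebra is Jacobian again.

Mizuno \cite[Theorem 1.1]{M} treated a quiver with potential (QP for short) $(Q,W)$ whose Jacobian algebra $\La$ is selfinjective. For a set $I$ of pairwise non-adjacent vertices lying on no 2-cycles, he showed that the endomorphism algebra of the silting mutation $\mu_I(\La)$ is the Jacobian algebra of the mutated QP $\mu_I(Q,W)$. When $I$ is stable under the Nakayama permutation, this yields a derived equivalence of Jacobian algebras. He then asked whether being Jacobian is a derived invariant of selfinjective algebras \cite[Question 3.10]{M}.

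Yang \cite[Theorem 1.3]{Y} extended Mizuno's isomorphism to sequences of mutations which stay among two-term complexes, still for selfinjective QPs. Without selfinjectivity, Ladkani \cite{L1} determined when mutation at one vertex is realized by a BB-tilting module. August \cite{Au} described the derived equivalence classes of contraction algebras, and Kortegaard \cite{Ko} constructed derived equivalences between selfinjective 2-Calabi--Yau tilted algebras coming from the same category. These results concern particular complexes or particular algebras. Here we treat all finite dimensional Jacobian algebras and all derived equivalences.

Our quivers may have loops and 2-cycles. We prove the following theorem, whose terminology is recalled in Section 2.

\begin{theorem}\label{intro}
{\rm (Theorems \ref{silting} and \ref{iff}, Corollaries \ref{derived} and \ref{stable})}
Let $(Q,W)$ be a QP such that $\La:=\PP(Q,W)$ is finite dimensional.

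{\rm (a)} Let $T$ be a basic silting complex with $\Hom(\nu T,T[i])=0$ for all $i\ge2$, where $\nu$ is the derived Nakayama functor. Then $\End(T)$ is Jacobian.

{\rm (b)} A basic algebra derived equivalent to $\La$ is Jacobian if and only if it is $1$-Gorenstein. A basic algebra stably equivalent of Morita type to $\La$ is always Jacobian.

{\rm (c)} Assume that $Q$ has no loops, and let $I$ be a set of pairwise non-adjacent vertices lying on no 2-cycles. Then
\[\End(\mu_I(\La))\cong\PP(\mu_I(Q,W))\]
holds if and only if $\Ext^1_\La(S_i,P_j)=0$ for all $i\in I$ and $j\notin I$.
\end{theorem}

If $\La$ is selfinjective, the condition in (c) is automatic and we recover Mizuno's isomorphism. In this case (a) applies to every two-term silting complex, so to $\mu_I(\La)$ for an arbitrary set $I$. Theorem \ref{iterated} gives a version for iterated mutation which contains Yang's theorem. We also obtain the following answer to Mizuno's question.

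\begin{theorem}\label{intro2}
{\rm (Theorem \ref{selfinj})}
Let $\La$ be a selfinjective Jacobian algebra. Every basic algebra derived equivalent to $\La$ is a selfinjective Jacobian algebra, and is the endomorphism algebra of a two-term tilting complex over $\La$.
\end{theorem}

Loops must be allowed here. If they are excluded, as in the definition of QPs used in \cite{M}, the answer is negative (Example \ref{loop}). The range $i\ge2$ in Theorem \ref{intro}(a) cannot be replaced by $i\ge3$ (Example \ref{sharp}).

Our main tool is a characterization of Jacobian algebras which refers to no presentation (Theorem \ref{criterion}). By Amiot \cite{Am} and Keller--Reiten \cite{KR}, they are $1$-Gorenstein and stably 3-Calabi--Yau. We show that the duality comes from a class in the cyclic homology $\HC_2(\La)$, and that with this addition the converse holds. Garc\'ia Elsener \cite{GE} proved a converse for monomial algebras. Bobi\'nski--Hartung--Schr\"oer \cite{BHS} showed that a weaker duality characterizes a strictly larger class of algebras. The idea of extracting a potential from a cyclic class is due to Van den Bergh \cite{V}, who worked with smooth Calabi--Yau (dg) algebras in characteristic zero; see also \cite{KL}. We apply it to the finite dimensional algebra itself, in any characteristic.

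\subsection*{Notations}
We work over an algebraically closed field $K$ and write $D=\Hom_K(-,K)$. The letters $\La$ and $\Ga$ denote finite dimensional algebras, and $\La^e=\La\otimes_K\La^{\rm op}$. We use the conventions of \cite{M}. Thus modules are left modules, products of paths and of endomorphisms are read from left to right, and an arrow $a$ goes from $s(a)$ to $e(a)$. We put $P_i=\La e_i$ and denote its top by $S_i$. We write $\Db(\La)$ for the bounded derived category of $\mod\La$, and $\Dsg(\La)=\Db(\La)/\Kb(\proj\La)$. Unadorned $\Hom$ and $\End$ are taken in the derived category.

\section{Preliminaries}

\subsection{Quivers with potential}
Let $Q$ be a finite quiver. A \emph{potential} $W$ is a possibly infinite linear combination of cycles of length at least two in the complete path algebra $\widehat{KQ}$. The cyclic derivatives are given on cycles by $\partial_a(a_1\cdots a_n)=\sum_{a_i=a}a_{i+1}\cdots a_na_1\cdots a_{i-1}$, and
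\[\PP(Q,W):=\widehat{KQ}\big/\overline{\langle\partial_aW\mid a\in Q_1\rangle}.\]
A finite dimensional algebra is \emph{Jacobian} if it is isomorphic to some $\PP(Q,W)$.

If $Q$ has no loops and the vertex $k$ lies on no 2-cycle, then $\mu_k(Q,W)$ denotes the mutation of \cite{DWZ}. Its quiver again has no loops.

\subsection{Silting mutation}
An object $T$ of a triangulated category is \emph{silting} if $\Hom(T,T[i])=0$ for $i>0$ and $\thick T$ is the whole category. It is \emph{tilting} if the vanishing also holds for $i<0$. We use the following facts from \cite[Section 2]{AI}, for a silting object $T$ in a Hom-finite Krull--Schmidt triangulated category.

$\bullet$ Every object $X$ lies in $\add T[m]*\add T[m+1]*\cdots*\add T[l]$ for some $m\le l$. One can take $m=0$ if $\Hom(T,X[i])=0$ for all $i>0$. One can take $l=d$ if $\Hom(X,T[i])=0$ for all $i>d$.

$\bullet$ Let $T=X\oplus T'$ be basic. Replacing $X$ by the cone of its minimal left $(\add T')$-approximation gives a basic silting object, the \emph{left mutation} of $T$ at $X$. The \emph{right mutation} is defined dually.

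For a set $I$ of vertices, put $e_I=\sum_{i\in I}e_i$. The \emph{Okuyama--Rickard complex} $\mu_I(\La)$ is the left mutation of $\La\in\Kb(\proj\La)$ at $\La e_I$.

We call $\La$ \emph{$1$-Gorenstein} if its injective dimension is at most one on both sides. Assume this. Then $\nu:=D\La\Lot_\La-$ is an autoequivalence of $\Db(\La)$ with inverse $\RHom_\La(D\La,-)$, and it restricts to a Serre functor of $\Kb(\proj\La)$. The category
\[\CM\La:=\{X\in\mod\La\mid\Ext^1_\La(X,\La)=0\}\]
consists of the submodules of finitely generated projective modules. For $X,Y\in\CM\La$, the complex $\nu X$ is a module, and $\Ext^i_\La(X,Y)=\Hom_{\Dsg(\La)}(X,Y[i])$ for $i\ge1$. Every $X\in\mod\La$ is the quotient of a module in $\CM\La$ by a projective submodule. See \cite{AB,Bu} for these facts.

The next notion is due to Hanihara--Iyama \cite{HaI}.

\begin{defi}
A silting object $T\in\Kb(\proj\La)$ is \emph{$d$-silting} if $\Hom(\nu T,T[i])=0$ for all $i>d$.
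\end{defi}

\begin{lemm}\label{dsilt}
Let $\La$ be $1$-Gorenstein and $T\in\Kb(\proj\La)$ be silting.
\begin{itemize}
\item[(a)] If $T$ is concentrated in $l+1$ consecutive degrees, then it is $(l+1)$-silting. If moreover $\La$ is selfinjective, then it is $l$-silting.
\item[(b)] If $T$ is tilting and $\Ga=\End(T)$, then $\Hom(\nu T,T[i])\cong\Ext^i_\Ga(D\Ga,\Ga)$.
\item[(c)] If $T$ is $d$-silting and $X\in\Db(\La)$ satisfies $\Hom(T,X[i])=0$ for $i>0$, then $\Hom(T,\nu^{-n}X[i])=0$ for all $n\ge0$ and $i>nd$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) We have $\Hom(\nu\La,\La[i])=0$ for $i>1$, and for $i>0$ in the selfinjective case. Now filter $T$ by its terms.

(b) The equivalence $\RHom_\La(T,-)$ sends $T$ to $\Ga$, and it sends $\nu T$ to $D\Ga$ by Serre duality.

(c) Since $\nu T\in\add T[m]*\cdots*\add T[d]$ for some $m$, we have $\Hom(\nu T,X[i])=0$ for $i>d$. So $\nu^{-1}X[d]$ satisfies the assumption made on $X$, and we can iterate.
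\end{proof}

\subsection{Ginzburg dg algebras}
Let $\widetilde Q$ be the graded quiver obtained from $Q$, placed in degree $0$, by adding an arrow $a^*:e(a)\to s(a)$ of degree $-1$ for each $a\in Q_1$ and a loop $t_i$ of degree $-2$ at each vertex $i$. The \emph{Ginzburg dg algebra} $G=G(Q,W)$ is the degreewise completed path algebra of $\widetilde Q$, with
\[da^*=\partial_aW,\qquad dt_i=\sum_{s(a)=i}aa^*-\sum_{e(a)=i}a^*a\]
(see \cite{Gi,KeY}). Thus $H^0G=\PP(Q,W)$, which we assume to be finite dimensional. Then the perfect derived category $\per G$ is Hom-finite and Krull--Schmidt, and $G$ is a silting object in it. The \emph{cluster category} $\CC(Q,W)$ is the quotient of $\per G$ by the dg modules with finite dimensional total cohomology. We need two known results.

\begin{theorem}\label{KY}\cite[Theorem 3.2 and Remark 3.3]{KeY}
Assume that $Q$ has no loops and that $k$ lies on no 2-cycle. Put $G'=G(\mu_k(Q,W))$. There is a triangle equivalence $\per G'\to\per G$ which sends $G'e_j$ to $Ge_j$ for $j\ne k$, and sends $G'$ to the left mutation of $G$ at $Ge_k$. The same holds for the right mutation.
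\end{theorem}

\begin{theorem}\label{cluster}{\rm(\cite[Section 2]{Am}, \cite[Appendix]{KeY}, \cite[Section 5]{IY})}
For each silting object $M\in\per G$, the quotient functor restricts to an equivalence $\add M*\add M[1]\to\CC(Q,W)$, and the image of $M$ is cluster tilting. Every cluster tilting object is the image of a silting object lying in $\add G*\add G[1]$.
\end{theorem}

\subsection{Cyclic homology}
We refer to \cite{Lo} for the operators $b$ and $B$ on the normalized Hochschild complex $\La\otimes(\La/K)^{\otimes\bullet}$. A class $c\in\HC_2(\La)$ is given by a pair of chains
\begin{equation}\label{cycle}
c_2=\sum x\otimes y\otimes z,\qquad c_0\in\La,\qquad\text{with}\quad bc_2+1\otimes c_0=0,
\end{equation}
where $b(x\otimes y\otimes z)=xy\otimes z-x\otimes yz+zx\otimes y$. Its image $Bc\in\HH_3(\La)$ is the class of
\begin{equation}\label{Bc}
\sum(1\otimes x\otimes y\otimes z+1\otimes y\otimes z\otimes x+1\otimes z\otimes x\otimes y).
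\end{equation}

More generally, let $\cA$ be a small dg category and $c\in\HC_2(\cA)$. Let $X,Y$ be dg $\cA$-modules whose values have finite dimensional total cohomology. The natural maps $\Hom_K(X,Y)\leftarrow Y\otimes_KDX\to D\Hom_K(Y,X)$ are quasi-isomorphisms of bimodules. Hence the cap product in Hochschild (co)homology gives a map
\begin{align*}
\theta^c_{X,Y}:\Hom(X,Y[2])=H^2(\cA,\Hom_K(X,Y))&\xrightarrow{\ \cap Bc\ }H_1(\cA,\Hom_K(X,Y))\\
&\longrightarrow D\Hom(Y,X[1]),
\end{align*}
which is natural in $X$ and $Y$. We write $\langle f,g\rangle_c=\theta^c_{X,Y}(f)(g)$.

Let $u:\cA\to\cB$ be a dg functor. The map $u_*$ commutes with $B$, and the formula $u_*(u^*f\cap\eta)=f\cap u_*\eta$ holds already for Hochschild chains and cochains. Therefore, for morphisms $f,g$ between $\cB$-modules as above,
\begin{equation}\label{projection}
\langle u^*f,u^*g\rangle_c=\langle f,g\rangle_{u_*c}.
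\end{equation}

\begin{lemm}\label{transfer}
Let $Z$ be a complex of $\La$-$\Ga$-bimodules which is perfect over $\Ga$, and put $\Phi=Z\Lot_\Ga-:\Db(\Ga)\to\Db(\La)$. For each $c\in\HC_2(\La)$ there is $c'\in\HC_2(\Ga)$ such that $\langle f,g\rangle_{c'}=\langle\Phi f,\Phi g\rangle_c$ for all $f:X\to Y[2]$ and $g:Y\to X[1]$ in $\Db(\Ga)$.
\end{lemm}

\begin{proof}
After taking a bimodule resolution, we may assume that $Z$ is homotopically projective over $\Ga$. Let $\cB$ be the dg category formed by the two complexes of right $\Ga$-modules $Z$ and $\Ga$. The left actions on them give dg functors $u:\La\to\cB$ and $v:\Ga\to\cB$. Since $Z$ is perfect, $v$ is a Morita equivalence of dg categories. So it induces an isomorphism in cyclic homology \cite[Theorem 5.2]{K2}, and we put $c'=v_*^{-1}u_*c$.

A complex $X$ of left $\Ga$-modules defines a $\cB$-module $\widetilde X=-\otimes_\Ga X$. This construction preserves quasi-isomorphisms, and we have $v^*\widetilde X=X$ and $u^*\widetilde X=\Phi X$. Now apply \eqref{projection} to $u$ and to $v$.
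\end{proof}

\section{Main results}
The theorems of this section are proved in Section 4. We begin with the characterization of Jacobian algebras.

\begin{theorem}\label{criterion}
For a basic finite dimensional algebra $\La$, the following are equivalent.
\begin{itemize}
\item[(i)] $\La$ is Jacobian.
\item[(ii)] $\La$ is $1$-Gorenstein, and there is $c\in\HC_2(\La)$ such that
\[\theta^c_{X,Y}:\Ext^2_\La(X,Y)\to D\Ext^1_\La(Y,X)\]
is bijective for all $X,Y\in\CM\La$.
\item[(iii)] There is $c\in\HC_2(\La)$ such that $\theta^c_{X,Y}$ is injective for all simple $\La$-modules $X,Y$.
\end{itemize}
\end{theorem}

In the rest of this section, $\La=\PP(Q,W)$ is a finite dimensional Jacobian algebra.

\begin{theorem}\label{silting}
Let $T\in\Kb(\proj\La)$ be a basic $1$-silting complex.
\begin{itemize}
\item[(a)] $\End(T)$ is Jacobian.
\item[(b)] $\End(T)$ is the endomorphism algebra of a cluster tilting object of $\CC(Q,W)$.
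\end{itemize}
\end{theorem}

\begin{cor}\label{derived}
A basic algebra $\Ga$ derived equivalent to $\La$ is Jacobian if and only if it is $1$-Gorenstein. In this case it is the endomorphism algebra of a cluster tilting object of $\CC(Q,W)$.
\end{cor}

\begin{proof}
Jacobian algebras are $1$-Gorenstein by Theorem \ref{criterion}. By \cite{R1}, we have $\Ga\cong\End(T)$ for a basic tilting complex $T$. If $\Ga$ is $1$-Gorenstein, then $T$ is $1$-silting by Lemma \ref{dsilt}(b), and Theorem \ref{silting} applies.
\end{proof}

Recall that $\La$ and $\Ga$ are \emph{stably equivalent of Morita type} if there are finite dimensional bimodules ${}_\La Z_\Ga$ and ${}_\Ga Z'_\La$, projective on each side, such that $Z\otimes_\Ga Z'\cong\La\oplus P$ and $Z'\otimes_\La Z\cong\Ga\oplus P'$ with projective bimodules $P$ and $P'$.

\begin{cor}\label{stable}
A basic algebra $\Ga$ is Jacobian in each of the following cases.
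\begin{itemize}
\item[(a)] $\Ga$ is $1$-Gorenstein, and some finite dimensional bimodule ${}_\La Z_\Ga$, projective on each side, induces a fully faithful functor $\Dsg(\Ga)\to\Dsg(\La)$.
\item[(b)] $\Ga$ is stably equivalent of Morita type to $\La$.
\end{itemize}
\end{cor}

\begin{proof}
(a) The functor $\Phi=Z\otimes_\Ga-$ is exact and preserves projectives, so it sends $\CM\Ga$ to $\CM\La$. By assumption it is bijective on $\Ext^i$ between modules in $\CM\Ga$ for $i\ge1$. Hence Lemma \ref{transfer} carries condition (ii) of Theorem \ref{criterion} from $\La$ to $\Ga$.

(b) The identity of $\mod\Ga$ is a direct summand of the functor $Z'\otimes_\La Z\otimes_\Ga-$. So $\Ext^2_\Ga(X,\Ga)$ embeds in $\Ext^2_\La(Z\otimes_\Ga X,Z)=0$ for each $X\in\mod\Ga$. The same argument works for right modules, and $\Ga$ is $1$-Gorenstein. Since $Z$ and $Z'$ induce mutually inverse equivalences of singularity categories, (a) applies.
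\end{proof}

For selfinjective algebras, the whole derived equivalence class is reached by two-term complexes.

\begin{theorem}\label{selfinj}
Assume that $\La$ is selfinjective, and let $\Ga$ be a basic algebra derived equivalent to $\La$. Then $\Ga$ is a selfinjective Jacobian algebra, and $\Ga\cong\End(T')$ for a two-term tilting complex $T'\in\Kb(\proj\La)$.
\end{theorem}

Next we compare silting mutation with QP mutation. Assume that $Q$ has no loops. We impose on $I\subset Q_0$ the conditions of \cite{M}.
\begin{itemize}
\item[(a1)] No vertex of $I$ lies on a 2-cycle.
\item[(a2)] No arrow joins two vertices of $I$.
\end{itemize}
Let $\mu_I(Q,W)$ be the result of mutating once at each vertex of $I$.

\begin{theorem}\label{iff}
Under {\rm (a1)} and {\rm (a2)}, there is a surjective algebra homomorphism $\PP(\mu_I(Q,W))\to\End(\mu_I(\La))$, and the following are equivalent.
\begin{itemize}
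\item[(i)] $\End(\mu_I(\La))\cong\PP(\mu_I(Q,W))$.
\item[(ii)] $\Ext^1_\La(S_i,P_j)=0$ for all $i\in I$ and $j\notin I$.
\item[(iii)] $\mu_I(\La)$ is $1$-silting.
\end{itemize}
\end{theorem}

\begin{theorem}\label{iterated}
Assume that $Q$ has no loops. Let $k_1,\ldots,k_m$ be vertices such that each $k_r$ lies on no 2-cycle of $\mu_{k_{r-1}}\cdots\mu_{k_1}(Q,W)$. Put $T_0=\La$, and let $T_r$ be the left or the right mutation of $T_{r-1}$ at the summand indexed by $k_r$. If $T_1,\ldots,T_{m-1}$ are $2$-silting and $T_m$ is $1$-silting, then
\[\End(T_m)\cong\PP(\mu_{k_m}\cdots\mu_{k_1}(Q,W)).\]
\end{theorem}

By Lemma \ref{dsilt}(a), the condition on $T_1,\ldots,T_{m-1}$ holds for two-term complexes. When $\La$ is selfinjective, it also holds for three-term complexes, and every two-term silting complex is $1$-silting. The case where $\La$ is selfinjective and all $T_r$ are two-term is \cite[Theorem 1.3]{Y}.

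\begin{exam}
Let $Q$ consist of the cycle $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}1$ and an arrow $4\to3$, and let $W=abc$. Put $E_i=D(e_i\La)$. The modules $P_1$ and $P_2$ are injective, and we have minimal injective resolutions
\[0\to P_3\to E_2\oplus E_4\to E_3\to0,\qquad 0\to P_4\to E_4\to E_3\to0.\]
So $\La$ is not selfinjective. By Theorem \ref{iff}, the isomorphism $\End(\mu_k(\La))\cong\PP(\mu_k(Q,W))$ holds for $k=1,2,4$ and fails for $k=3$.
\end{exam}

The remaining examples show that our hypotheses are needed.

\begin{exam}\label{sharp}
Let $Q$ be the cycle $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}1$ and $W=abc$, so that $\La$ is selfinjective. Two left mutations at the vertex $1$ give
\[T=(P_1\xrightarrow{a}P_2\xrightarrow{b}P_3)\oplus P_2\oplus P_3,\]
where the first summand lies in degrees $-2,-1,0$. This complex is $2$-silting. The algebra $\End(T)$ is given by the quiver $\bullet\to\bullet\to\bullet$ with the path of length two as its relation. It has global dimension two, so it is not $1$-Gorenstein and not Jacobian. Thus Theorem \ref{silting} fails for $2$-silting complexes.
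\end{exam}

\begin{exam}\label{loop}
Choose $m\ge2$ with $m+1\ne0$ in $K$. Let $Q$ have arrows $a:1\to2$ and $b:2\to1$, and let $W=(ab)^{m+1}$. Then $\La$ is the Brauer tree algebra with two edges whose middle vertex has multiplicity $m$. By \cite{R2}, it is derived equivalent to the Brauer tree algebra $\Ga$ with two edges and an end vertex of multiplicity $m$. The Gabriel quiver of $\Ga$ is $Q$ with an extra loop $\gamma$ at $1$. So $\Ga$ is not the Jacobian algebra of a QP without loops. It is the Jacobian algebra of the potential $\gamma^{m+1}-(m+1)\gamma ab$.
\end{exam}

\begin{exam}
Let $K$ have characteristic $p\ge3$. The algebra $K[x]/(x^{p-1})$ is symmetric with a bimodule resolution of period two, so its stable category is 3-Calabi--Yau. As Ladkani observed \cite{L2}, it is not Jacobian; note that no derivative in $K[[x]]$ has a term $x^{p-1}$. So the cyclic class cannot be omitted from Theorem \ref{criterion}(ii).
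\end{exam}

We do not know such an example in characteristic zero, and we leave the following open. It is related to a problem raised in \cite[Section 1.2]{JM}.

\begin{question}
Let $K$ have characteristic zero. Is every basic $1$-Gorenstein algebra with a 3-Calabi--Yau singularity category Jacobian?
\end{question}

\section{Proof of main results}
We first match potentials with classes in $\HC_2(\La)$ and compute the associated pairing. This gives Theorems \ref{criterion} and \ref{silting}(a). The other statements follow by lifting silting complexes to the Ginzburg dg algebra.

\subsection{Potentials and cyclic classes}
Let $J$ be the arrow ideal of $KQ$, and let $\La=KQ/\fa$ with $J^\ell\subset\fa\subset J$ for some $\ell$. Consider the projective bimodules
\[C_0=\bigoplus_{i\in Q_0}\La e_i\otimes e_i\La,\qquad C_1=\bigoplus_{a\in Q_1}\La e_{s(a)}\otimes e_{e(a)}\La,\]
with generators $[i]$ and $[a]$. Let $\Delta:KQ\to C_1$ be the derivation with $\Delta(e_i)=0$ and $\Delta(a)=[a]$, and put $d_1[a]=a[e(a)]-[s(a)]a$. There is a standard exact sequence of bimodules (see \cite{BK})
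\begin{equation}\label{four}
0\to\fa/\fa^2\xrightarrow{\Delta}C_1\xrightarrow{d_1}C_0\to\La\to0.
\end{equation}
For a bimodule $N$, it identifies $H^2(\La,N)$ with the cokernel of the map $\Hom_{\La^e}(C_1,N)\to\Hom_{\La^e}(\fa/\fa^2,N)$. We write $[\phi]$ for the class of $\phi:\fa/\fa^2\to N$. It also identifies $H_1(\La,N)$ with the middle homology of
\[N\otimes_{\La^e}\fa/\fa^2\to N\otimes_{\La^e}C_1\to N\otimes_{\La^e}C_0.\]

Let $W\in KQ$ be a linear combination of cycles with $\partial_aW\in\fa$ for all $a$. We say that $W$ \emph{represents} $c\in\HC_2(\La)$ if
\begin{equation}\label{represent}
[\phi]\cap Bc=\sum_{a\in Q_1}\phi(\partial_aW)\otimes[a]\qquad\text{in }H_1(\La,N)
\end{equation}
for every bimodule $N$ and every bimodule map $\phi:\fa/\fa^2\to N$.

The next proposition is an explicit form of Quillen's description of $\HC_2$ by a presentation \cite{Q}, which also keeps track of the cap product. The use of the curvature $\omega$ below follows \cite{Q,CQ}.

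\begin{prop}\label{potential}
{\rm (a)} Each $c\in\HC_2(\La)$ is represented by some $W$.

{\rm (b)} Each potential $W\in KQ$ with $\partial_aW\in\fa$ for all $a$ represents some $c\in\HC_2(\La)$.
\end{prop}

\begin{proof}
Choose a linear section $\rho:\La\to KQ$ with $\rho(1)=1$, and put
\[\omega(x,y)=\rho(x)\rho(y)-\rho(xy)\in\fa.\]
The normalized bar resolution maps to \eqref{four} by $1\otimes1\mapsto\sum_i[i]$, $1\otimes x\otimes1\mapsto\Delta\rho(x)$ and $1\otimes x\otimes y\otimes1\mapsto\omega(x,y)$. Thus $[\phi]$ is the class of the cocycle $\phi(\omega(-,-))$. Its cap product with $1\otimes x\otimes y\otimes z$ is the chain $\phi(\omega(x,y))\otimes z$, which corresponds to $\phi(\omega(x,y))\otimes\Delta\rho(z)$.

Let $\Omega=\bigoplus_{a\in Q_1}(e_{e(a)}KQe_{s(a)})\,da$, where the $da$ are formal symbols. For $x\in KQ$ and a path $y=a_1\cdots a_n$, put
\[x\,dy=\sum_{i=1}^n(e_{e(a_i)}a_{i+1}\cdots a_n\,x\,a_1\cdots a_{i-1}e_{s(a_i)})\,da_i\in\Omega.\]
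Extend this linearly in $y$, and write $dy=1\,dy$. Then
\[x\,d(yz)=xy\,dz+zx\,dy.\]
In particular $d$ vanishes on commutators. We have $dy=\sum_a\partial_ay\,da$ for a cycle $y$, and $dy=0$ for any other path. Let $\widehat\phi$ send $\sum r_a\,da$, with all $r_a\in\fa$, to $\sum\phi(r_a)\otimes[a]$. Then
\begin{equation}\label{hat}
\widehat\phi(r\,dy)=\phi(r)\otimes\Delta(y)\qquad\text{for }r\in\fa,\ y\in KQ.
\end{equation}

(a) Let $c$ be given by \eqref{cycle}, and put
\[W_c=\rho(c_0)+\sum\rho(x)\omega(y,z).\]
The product rule gives
\begin{align*}
d\big(\rho(x)\omega(y,z)\big)={}&\omega(y,z)\,d\rho(x)+\rho(x)\rho(y)\,d\rho(z)\\
&+\rho(z)\rho(x)\,d\rho(y)-\rho(x)\,d\rho(yz)\\
={}&\omega(y,z)\,d\rho(x)+\omega(x,y)\,d\rho(z)+\omega(z,x)\,d\rho(y)\\
&+\big(\rho(xy)\,d\rho(z)-\rho(x)\,d\rho(yz)+\rho(zx)\,d\rho(y)\big).
\end{align*}
Since $bc_2=-1\otimes c_0$, the terms in the last line add up to $-d\rho(c_0)$. Hence
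\[dW_c=\sum\big(\omega(x,y)\,d\rho(z)+\omega(y,z)\,d\rho(x)+\omega(z,x)\,d\rho(y)\big).\]
So the coefficients of $dW_c$ lie in $\fa$. By \eqref{Bc} and \eqref{hat}, the class $[\phi]\cap Bc$ is that of $\widehat\phi(dW_c)$. Deleting from $W_c$ the paths which are not cycles, we obtain an element representing $c$.

(b) To a cycle $a_1\cdots a_n$ we attach the chain
\[\sum_{i=1}^{n-1}a_{i+2}\cdots a_n\otimes a_1\cdots a_i\otimes a_{i+1}\in KQ^{\otimes3},\]
where an empty product is $1$. Let $w=\sum x\otimes y\otimes z$ be the chain attached to $W$ by linearity. The sum defining $bw$ telescopes to
\begin{equation}\label{telescope}
bw=\sum_a\partial_aW\otimes a-1\otimes W.
\end{equation}
Denote residue classes in $\La$ by bars. Since $\partial_aW\in\fa$, the pair $c_2=\bar w$, $c_0=\overline W$ satisfies \eqref{cycle} and defines a class $c$.

We compare $W_c$ with $W$. For $x\in KQ$, put $\epsilon(x)=\rho(\bar x)-x\in\fa$. Modulo the subspace $\fa^2+[KQ,KQ]$, we have
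\[\rho(\bar x)\omega(\bar y,\bar z)\equiv xy\,\epsilon(z)-x\,\epsilon(yz)+zx\,\epsilon(y).\]
Thus \eqref{telescope} gives
\[W_c\equiv\rho(\overline W)+\sum_a\partial_aW\,\epsilon(a)-\epsilon(W)\equiv W.\]
Commutators are killed by $d$. For $r,r'\in\fa$, the element $\widehat\phi(d(rr'))=\phi(r)\otimes\Delta(r')+\phi(r')\otimes\Delta(r)$ is zero in $H_1(\La,N)$. Hence $\widehat\phi(dW)$ and $\widehat\phi(dW_c)$ have the same class, and $W$ represents $c$.
\end{proof}

\subsection{The pairing of a Jacobian algebra}\label{setting}
Now let $\La=\PP(Q,W)$ be finite dimensional. Then $\La=KQ/\fa$ with $J^\ell\subset\fa\subset J$ for some $\ell$. Let $W^\circ$ be the sum of the terms of $W$ of length at most $2\ell$. Since $J^{2\ell}\subset\fa^2$, the elements $\partial_aW$ and $\partial_aW^\circ$ define the same class in $\fa/\fa^2$, and these classes generate this bimodule. We fix $c\in\HC_2(\La)$ represented by $W^\circ$.

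We use the self-dual bimodule complex attached to a potential (see \cite{Gi,HI}). Let $C_2=\bigoplus_a\La e_{e(a)}\otimes e_{s(a)}\La$ with generators $[a^*]$, and let $C_3$ be a copy of $C_0$ with generators $[t_i]$. Put
\[d_2[a^*]=\Delta(\partial_aW),\qquad d_3[t_i]=\sum_{s(a)=i}a[a^*]-\sum_{e(a)=i}[a^*]a.\]
Since $\sum_a(a\,\partial_aW-\partial_aW\,a)=0$, this defines a complex
\[C=(C_3\xrightarrow{d_3}C_2\xrightarrow{d_2}C_1\xrightarrow{d_1}C_0)\]
in degrees $-3,\ldots,0$. By \eqref{four}, we have $H^0C=\La$ and $H^{-1}C=0$. So, with $L:=\tau_{\le-2}C$, there is a triangle in $\DD(\La^e)$
\begin{equation}\label{triangle}
L\to C\xrightarrow{p}\La\to L[1].
\end{equation}

Put $(-)^\vee=\Hom_{\La^e}(-,\La^e)$. Identify $C_n^\vee$ with $C_{3-n}$ by pairing $[i]$ with $[t_i]$ and $[a]$ with $[a^*]$. Then $d_1^\vee=-d_3$ by inspection. We also have $d_2^\vee=d_2$. Indeed, each way of writing a cycle of $W$, up to rotation, as $aubv$ with arrows $a,b$ contributes $u[b]v$ to $d_2[a^*]$ and $v[a]u$ to $d_2[b^*]$. After inserting a sign in each degree, we obtain an isomorphism
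\begin{equation}\label{selfdual}
C^\vee[3]\cong C.
\end{equation}

\begin{lemm}\label{factor}
For $X,Y\in\Db(\La)$, the map $\theta^c_{X,Y}$ is, up to sign, the composite
\begin{align*}
\Hom(X,Y[2])&\xrightarrow{p^*}\Hom(C\otimes_\La X,Y[2])\\
&\cong D\Hom(C\otimes_\La Y,X[1])\xrightarrow{Dp^*}D\Hom(Y,X[1]),
\end{align*}
where the isomorphism is induced by \eqref{selfdual}.
\end{lemm}

\begin{proof}
For $N\in\DD(\La^e)$, consider
\begin{align*}
\psi:H^i(\La,N)&\xrightarrow{p^*}H^i\Hom_{\La^e}(C,N)\\
&\cong H_{3-i}(N\otimes_{\La^e}C)\xrightarrow{p_*}H_{3-i}(\La,N).
\end{align*}
Let $\eta\in\HH_3(\La)$ be the image of $1\in H^0(\La,\La)$. Both $\psi$ and $-\cap\eta$ are natural in $N$, commute with shifts up to sign, and send $1$ to $\eta$. Since $H^i(\La,N)=\Hom_{\DD(\La^e)}(\La,N[i])$, they agree up to sign by Yoneda's lemma.

Take $N=\fa/\fa^2$ and $\phi=\mathrm{id}$. Then $p^*[\phi]$ is given by $[a^*]\mapsto\partial_aW$. Hence \eqref{represent} gives
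\[[\phi]\cap\eta=\pm\sum_a\partial_aW\otimes[a]=\pm[\phi]\cap Bc.\]
Up to sign, the map $[\phi]\cap-:H_3(\La,\La)\to H_1(\La,\fa/\fa^2)$ is the composite of the two connecting maps of \eqref{four}. It is bijective because $C_0$ and $C_1$ are projective. Thus $\eta=\pm Bc$. The lemma follows by taking $N=\Hom_K(X,Y)$ and $i=2$.
\end{proof}

\begin{prop}\label{pairing}
{\rm (a)} $\La$ is $1$-Gorenstein, and $L\Lot_\La-\cong\nu^{-1}[3]$.

{\rm (b)} For $X,Y\in\Db(\La)$, the map $\theta^c_{X,Y}$ is injective if
\[\Hom(\nu^{-1}X,Y[-2])=0=\Hom(\nu^{-1}Y,X[-2]).\]

{\rm (c)} $\theta^c_{X,Y}$ is bijective for $X,Y\in\CM\La$.
\end{prop}

\begin{proof}
Write $LX=L\Lot_\La X$. The triangle \eqref{triangle} gives exact sequences
\begin{align*}
\Hom(LX,Y[i-1])&\to\Hom(X,Y[i])\\
&\xrightarrow{p^*}\Hom(C\otimes_\La X,Y[i])\to\Hom(LX,Y[i]).
\end{align*}
By Lemma \ref{factor}, the map $\theta^c_{X,Y}$ is therefore injective if
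\begin{equation}\label{inj}
\Hom(LX,Y[1])=0=\Hom(LY,X[1]),
\end{equation}
and it is bijective if in addition
\begin{equation}\label{surj}
\Hom(LX,Y[2])=0=\Hom(LY,X).
\end{equation}

(a) For a module $X$, the complex $LX$ has cohomology in degrees $\le-2$. So \eqref{inj} holds for all modules, and $\Ext^2_\La(X,Y)$ embeds in $D\Ext^1_\La(Y,X)$. Taking $Y=\La$, and then $X=D\La$, we see that $\La$ is $1$-Gorenstein.

It follows that $\Theta:=\RHom_{\La^e}(\La,\La^e)\cong\RHom_\La(D\La,\La)$ has cohomology in degrees $\le1$, and that $\Theta\Lot_\La-\cong\nu^{-1}$. Dualizing \eqref{triangle}, we get a triangle
\[\Theta\to C^\vee\to\RHom_{\La^e}(L,\La^e)\to\Theta[1],\]
whose third term has cohomology in degrees $\ge2$. Thus $\Theta\cong\tau_{\le1}C^\vee$, and \eqref{selfdual} gives $\Theta[3]\cong\tau_{\le-2}C=L$.

(b) By (a), the assumption is just \eqref{inj}.

(c) By (a), we have $\Hom(LX,Y[i])=\Hom(X,\nu Y[i-3])$. This vanishes for $i\le2$ since $\nu Y$ is a module. The same holds with $X$ and $Y$ exchanged, so \eqref{inj} and \eqref{surj} are satisfied.
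\end{proof}

\subsection{Proof of Theorems \ref{criterion} and \ref{silting}(a)}

\begin{proof}[Proof of Theorem \ref{criterion}]
(i)$\Rightarrow$(ii) This is Proposition \ref{pairing}(a) and (c).

(ii)$\Rightarrow$(iii) Let $X,Y\in\mod\La$ and $0\ne f\in\Ext^2_\La(X,Y)$. Choose surjections $\alpha:X'\to X$ and $\beta:Y'\to Y$ with projective kernels and $X',Y'\in\CM\La$. The maps
\[\Ext^2_\La(X,Y)\xleftarrow{\beta_*}\Ext^2_\La(X,Y')\xrightarrow{\alpha^*}\Ext^2_\La(X',Y')\]
are bijective, since $\ker\beta$ has injective dimension at most one and $\ker\alpha$ is projective. Write $f=\beta_*h$. By (ii), there is $g'\in\Ext^1_\La(Y',X')$ with $\langle\alpha^*h,g'\rangle_c\ne0$. Since $\ker\beta$ is projective, we have $\alpha_*g'=\beta^*g$ for some $g\in\Ext^1_\La(Y,X)$. Naturality gives
\[\langle f,g\rangle_c=\langle h,\beta^*g\rangle_c=\langle h,\alpha_*g'\rangle_c=\langle\alpha^*h,g'\rangle_c\ne0.\]

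(iii)$\Rightarrow$(i) Write $\La=KQ/\fa$ with $J^\ell\subset\fa\subset J^2$. By Proposition \ref{potential}(a), the class $c$ is represented by some $W$. Since $\partial_aW\in J^2$, the part of $W$ of length at most two has zero cyclic derivatives. We delete it, so that $W$ is a potential.

Suppose that the $\partial_aW$ do not generate the bimodule $\fa/\fa^2$. Then they are killed by a nonzero map $\phi:\fa/\fa^2\to N$ to a simple bimodule. We have $N=\Hom_K(X,Y)$ for simple modules $X,Y$. Every bimodule map $C_1\to N$ vanishes on $\Delta(J^2)$, so $[\phi]\ne0$ in $H^2(\La,N)=\Ext^2_\La(X,Y)$. But $[\phi]\cap Bc=0$ by \eqref{represent}, which contradicts (iii).

Thus $\fa=\langle\partial_aW\mid a\in Q_1\rangle+\fa^n$ for $n=2$, and hence for all $n$. So $\fa$ and $\langle\partial_aW\mid a\in Q_1\rangle$ have the same closure in $\widehat{KQ}$, and $\La\cong\PP(Q,W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{silting}(a)]
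Put $\Ga=\End(T)$, and let $A$ be the truncation $\tau_{\le0}$ of the dg endomorphism algebra of $T$. Since $T$ is silting, $T\Lot_A-:\DD(A)\to\DD(\La)$ is an equivalence with inverse $\RHom_\La(T,-)$ \cite{K1}. It carries the standard t-structure to the t-structure
\begin{align*}
\DD^{\le0}&=\{X\mid\Hom(T,X[i])=0\text{ for }i>0\},\\
\DD^{\ge0}&=\{X\mid\Hom(T,X[i])=0\text{ for }i<0\}.
\end{align*}
Since $\La\in\thick T$, the right $A$-module $T$ is perfect. So $Z=T\Lot_A\Ga$ is perfect over $\Ga$. The functor $\Phi=Z\Lot_\Ga-$ is the restriction along $A\to H^0A=\Ga$ followed by the above equivalence. Thus it identifies the category of $\Ga$-modules with the heart $\DD^{\le0}\cap\DD^{\ge0}$.

Let $X,Y\in\mod\Ga$. Since the heart is closed under extensions, the map $\Ext^1_\Ga(X,Y)\to\Hom(\Phi X,\Phi Y[1])$ is bijective. Take an exact sequence $0\to X_1\to P\to X\to0$ with $P$ projective. As $\Hom(\Phi P,\Phi Y[1])=0$, the map
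\[\Ext^2_\Ga(X,Y)\cong\Ext^1_\Ga(X_1,Y)\cong\Hom(\Phi X_1,\Phi Y[1])\to\Hom(\Phi X,\Phi Y[2])\]
induced by $\Phi$ is injective.

By Lemma \ref{dsilt}(c), we have $\nu^{-1}\Phi X\in\DD^{\le1}$, while $\Phi Y[-2]\in\DD^{\ge2}$. So $\Hom(\nu^{-1}\Phi X,\Phi Y[-2])=0$, and the same holds with $X$ and $Y$ exchanged. Hence $\theta^c_{\Phi X,\Phi Y}$ is injective by Proposition \ref{pairing}(b).

Let $c'\in\HC_2(\Ga)$ be given by Lemma \ref{transfer}. By what we have shown, for each nonzero $f\in\Ext^2_\Ga(X,Y)$ there is $g\in\Ext^1_\Ga(Y,X)$ with $\langle f,g\rangle_{c'}=\langle\Phi f,\Phi g\rangle_c\ne0$. So $\Ga$ is Jacobian by Theorem \ref{criterion}.
\end{proof}

\subsection{Lifting silting complexes}
We keep the setting of Subsection \ref{setting}. Let $G=G(Q,W)$, let $\fj$ be the kernel of $G\to\La$, and put
\[F=\La\Lot_G-:\per G\to\Kb(\proj\La).\]
The functor $F$ preserves the top nonzero cohomology. So $FM=0$ implies $M=0$, and $F$ reflects isomorphisms.

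\begin{lemm}\label{graded}
$G$ is complete in each degree for the $\fj$-adic filtration. For $X\in\Kb(\proj\La)$ and $n\ge0$, we have $(\fj^n/\fj^{n+1})\otimes_\La X\cong\nu^{-n}X[2n]$ in $\Db(\La)$.
\end{lemm}

\begin{proof}
Let $\mathfrak m$ be the arrow ideal of $G$. Then $\mathfrak m^\ell\subset\fj\subset\mathfrak m$, which gives completeness. It also shows that the graded algebras $G/\fj^n$ can be computed in the ordinary path algebra $K\widetilde Q$, where every ideal is projective on each side. Hence $\fj/\fj^2$ is projective over $\La$ on each side, and multiplication gives an isomorphism
\[(\fj/\fj^2)^{\otimes_\La n}\cong\fj^n/\fj^{n+1}.\]
This respects differentials by the Leibniz rule. By the definition of $G$, the complex $\fj/\fj^2$ is
\[C_3\xrightarrow{d_3}C_2\xrightarrow{[a^*]\mapsto\partial_aW}\fa/\fa^2\]
in degrees $-2,-1,0$. By \eqref{four}, it is isomorphic to $(\tau_{\le-1}C)[-1]\cong L[-1]$. Now apply Proposition \ref{pairing}(a).
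\end{proof}

Call a dg $G$-module \emph{strict} if, as a graded module, it is a finite direct sum of shifts of the $Ge_i$. Since $G$ lies in non-positive degrees, filtering by the degree of the generators shows that strict modules are perfect and homotopically projective. Since $G$ is silting, every object of $\per G$ is isomorphic to a strict module.

Let $M,N$ be strict. The complex $\Hom^\bullet_G(M,N)$ is complete for the filtration by the subcomplexes $\Hom^\bullet_G(M,\fj^nN)$. By Lemma \ref{graded}, the subquotients have cohomology
\begin{equation}\label{pieces}
H^i\Hom^\bullet_G(M,\fj^nN/\fj^{n+1}N)\cong\Hom(FM,\nu^{-n}FN[2n+i]).
\end{equation}
Correcting a cocycle successively by coboundaries, we obtain the following.
\begin{equation}\label{vanish}
\text{If \eqref{pieces} vanishes for all $n\ge r$, then }H^i\Hom^\bullet_G(M,\fj^rN)=0.
\end{equation}

Part (a) below adapts Rickard's method of lifting tilting complexes \cite{R3}. Part (b) is parallel to the correspondence of \cite{HaI}, which induces silting objects from a smooth dg algebra to its Calabi--Yau completion.

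\begin{prop}\label{lift}
Let $T\in\Kb(\proj\La)$ be $2$-silting, not necessarily basic.
\begin{itemize}
\item[(a)] There is $M\in\per G$ with $FM\cong T$.
\item[(b)] Any such $M$ is silting, and $F:\End(M)\to\End(T)$ is surjective. Moreover $M$ is basic if and only if $T$ is basic.
\item[(c)] If $T$ is $1$-silting, then $F:\End(M)\to\End(T)$ is bijective.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $M$ be the graded $G$-module obtained from the terms of $T$ by replacing each $\La e_i$ by $Ge_i$. Lift the differential of $T$ to a map $\delta:M\to M$ of degree one satisfying the Leibniz rule over $G$. Then $\delta^2$ is $G$-linear, with image in $\fj M$.

Assume that $\delta^2M\subset\fj^nM$ for some $n\ge1$. Since $\delta^2$ commutes with $\delta$, it induces a chain map
\[T\to(\fj^n/\fj^{n+1})\otimes_\La T[2].\]
This is null-homotopic, because $\Hom(T,\nu^{-n}T[2n+2])=0$ by Lemma \ref{dsilt}(c). Lift a homotopy to a $G$-linear map $h:M\to\fj^nM$ of degree one. Then
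\[(\delta-h)^2=\delta^2-(\delta h+h\delta)+h^2\]
has image in $\fj^{n+1}M$. We replace $\delta$ by $\delta-h$ and repeat. By completeness, the process converges to a differential which makes $M$ a strict dg module with $FM=T$.

(b) Let $N\in\per G$ satisfy $\Hom(T,FN[i])=0$ for all $i>0$. By Lemma \ref{dsilt}(c), the group \eqref{pieces} vanishes for all $i>0$ and $n\ge0$. By \eqref{vanish}, we have $\Hom(M,N[i])=0$ for $i>0$, and $\Hom(M,N)\to\Hom(T,FN)$ is surjective.

This applies to $N=M$. Thus $F$ is full on $\add M$, and it reflects isomorphisms. So it gives a bijection between the isomorphism classes of indecomposable objects of $\add M$ and of $\add T$. This proves the last assertion.

It remains to see that $M$ generates $\per G$. For $N$ as above, we have $FN\in\add T*\cdots*\add T[l]$ for some $l\ge0$. We show $N\in\thick M$ by induction on $l$. Take a morphism $T_0\to FN$ with $T_0\in\add T$ whose cone lies in $\add T[1]*\cdots*\add T[l]$, or is zero if $l=0$. It lifts to a morphism $M_0\to N$ with $M_0\in\add M$. Let $N'$ be the cone of the lift. If $l=0$, then $FN'=0$ and so $N'=0$. Otherwise the induction hypothesis applies to $N'[-1]$. Finally, we can take $N=G[r]$ for large $r$, so $M$ is silting.

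(c) Now \eqref{pieces} with $N=M$ also vanishes for $i=0$ and $n\ge1$. By \eqref{vanish}, we have $H^0\Hom^\bullet_G(M,\fj M)=0$, which gives injectivity.
\end{proof}

\subsection{Proof of Theorems \ref{silting}(b), \ref{selfinj}, \ref{iff} and \ref{iterated}}

\begin{proof}[Proof of Theorem \ref{silting}(b)]
By Proposition \ref{lift}, we have $\End(T)\cong\End(M)$ for a silting object $M\in\per G$. Now apply Theorem \ref{cluster}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selfinj}]
Derived equivalences preserve selfinjectivity \cite{AR}. So $\Ga$ is selfinjective, and it is Jacobian by Corollary \ref{derived}.

Write $\Ga\cong\End(T)$ with $T$ tilting. Then $T$ is $0$-silting by Lemma \ref{dsilt}(b). By Proposition \ref{lift}, it lifts to a silting object $M$ with $\End(M)\cong\Ga$. The group $\Hom(T,\nu^{-n}T[2n-1])$ vanishes for $n=0$ since $T$ is tilting, and for $n\ge1$ by Lemma \ref{dsilt}(c). Hence $\Hom(M[1],M)=0$ by \eqref{vanish}.

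By Theorem \ref{cluster}, there is a silting object $M'\in\add G*\add G[1]$ which is isomorphic to $M$ in $\CC(Q,W)$. Applying the equivalence of that theorem to both $M$ and $M'$, we obtain
\[\End(M')\cong\Ga,\qquad\Hom(M'[1],M')=0.\]
Put $T'=FM'$. This is a two-term complex, and it generates $\Kb(\proj\La)$. Since $\La$ is selfinjective, each $\nu^{-n}T'$ is a complex of projectives in degrees $-1$ and $0$. So $\Hom(T',\nu^{-n}T'[2n+i])=0$ for $n\ge1$ and $i\ge0$. By \eqref{vanish}, the map
\[\Hom(M',M'[i])\to\Hom(T',T'[i])\]
is bijective for $i\ge0$ and surjective for $i=-1$. Therefore $T'$ is tilting and $\End(T')\cong\Ga$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
For $i\in I$, consider the map
\[f_i=(b)_b:Ge_i\to V_i:=\bigoplus_{s(b)=i}Ge_{e(b)}\]
and its cone $G_i^*$. Put $M=G(1-e_I)\oplus\bigoplus_{i\in I}G_i^*$.

\emph{Step 1.} We show that $FM=\mu_I(\La)$ and $\End(M)\cong\PP(\mu_I(Q,W))$.

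By (a1), the arrows starting at $i\in I$ are linearly independent modulo the square of the radical of $\La$, so $f_i$ is left minimal. By (a2), we have $V_i\in\add G(1-e_I)$. Every morphism $Ge_i\to Ge_j$ with $j\ne i$ factors through $f_i$. Since $F:\add G\to\proj\La$ is an equivalence, we get $FM=\mu_I(\La)$.

For $k\in I\setminus\{i\}$, every morphism $Ge_i\to G_k^*$ factors through $V_k$, because $\Hom(Ge_i,Ge_k[1])=0$. So it also factors through $f_i$. Thus $f_i$ remains the minimal left approximation after mutating at other vertices of $I$, and $M$ is obtained from $G$ by successive left mutations at the vertices of $I$. Repeated use of Theorem \ref{KY} gives the second claim.

Put $T=\mu_I(\La)$. It is $2$-silting by Lemma \ref{dsilt}(a). So Proposition \ref{lift} gives the required surjection, and also (iii)$\Rightarrow$(i).

\emph{Step 2.} Put $U_i=FV_i$ and $P_i^*=FG_i^*=(P_i\to U_i)$. We show that
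\begin{equation}\label{ext}
\Hom(\nu P_i^*,P_j[2])\cong\Ext^1_\La(S_i,P_j).
\end{equation}

Since $\Ext^2_\La(-,P_j)=0$, the left hand side is the cokernel of
\[\Ext^1_\La(\nu U_i,P_j)\to\Ext^1_\La(\nu P_i,P_j).\]
For the same reason, the functor $\Ext^1_\La(-,P_j)$ turns injections into surjections. Applying it to the exact sequence $0\to S_i\to\nu P_i\to\nu U_i$, we see that this cokernel is $\Ext^1_\La(S_i,P_j)$.

\emph{Step 3.} We show (ii)$\Rightarrow$(iii).

We need $\Hom(\nu T,T[2])=0$. Each $\nu P_j$ has projective dimension at most one, so $\Hom(\nu P_j,T[2])=0$. Let $i\in I$. For $j\notin I$, we have $\Hom(\nu P_i^*,P_j[2])=0$ by \eqref{ext}. For $k\in I$, there is an exact sequence
\[\Hom(\nu P_i^*,U_k[2])\to\Hom(\nu P_i^*,P_k^*[2])\to\Hom(\nu P_i^*,P_k[3]).\]
The first term vanishes since $U_k\in\add\La(1-e_I)$, and the last one vanishes since $\La$ is $1$-Gorenstein.

\emph{Step 4.} We show (i)$\Rightarrow$(ii).

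By comparing dimensions, the surjection $F:\End(M)\to\End(T)$ is bijective. Let $i\in I$ and $j\notin I$, and put $N=Ge_j$. Consider the exact sequence
\begin{align*}
\Hom(P_i^*,P_j[-1])&\to H^0\Hom^\bullet_G(G_i^*,\fj N)\\
&\to\Hom(G_i^*,N)\xrightarrow{F}\Hom(P_i^*,P_j).
\end{align*}
The first term vanishes for degree reasons, so $H^0\Hom^\bullet_G(G_i^*,\fj N)=0$. Since $T$ is $2$-silting, Lemma \ref{dsilt}(c) and \eqref{vanish} give $H^1\Hom^\bullet_G(G_i^*,\fj^2N)=0$. Hence $H^0\Hom^\bullet_G(G_i^*,\fj N/\fj^2N)=0$. By \eqref{pieces} and \eqref{ext}, this group is $\Ext^1_\La(S_i,P_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iterated}]
Let $M_0=G,M_1,\ldots,M_m$ be obtained by the same sequence of left and right mutations in $\per G$. By Theorem \ref{KY}, we have $\End(M_m)\cong\PP(\mu_{k_m}\cdots\mu_{k_1}(Q,W))$.

We show $FM_r\cong T_r$, compatibly with the indexing of the summands, by induction on $r$. By Proposition \ref{lift}(b), the functor $F$ is full on $\add M_{r-1}$. So it sends the approximation defining $M_r$ to an approximation, which might not be minimal. Thus $\add FM_r=\add T_r$, and $FM_r$ is $2$-silting. Since $M_r$ is basic, so is $FM_r$ by Proposition \ref{lift}(b). Hence $FM_r\cong T_r$.

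Now Proposition \ref{lift}(c) gives $\End(T_m)\cong\End(M_m)$.
\end{proof}

\begin{thebibliography}{DWZ}
\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).
\bibitem[AR]{AR} S. Al-Nofayan, J. Rickard, \emph{Rigidity of tilting complexes and derived equivalence for self-injective algebras}, arXiv:1311.0504.
\bibitem[Am]{Am} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).
\bibitem[Au]{Au} J. August, \emph{The tilting theory of contraction algebras}, Adv. Math. 374 (2020).
\bibitem[AB]{AB} M. Auslander, R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France 38 (1989).
\bibitem[BHS]{BHS} G. Bobi\'nski, C. Hartung, J. Schr\"oer, \emph{$E$-symmetric algebras II}, arXiv:2611.13889.
\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
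\bibitem[BK]{BK} M. C. R. Butler, A. D. King, \emph{Minimal resolutions of algebras}, J. Algebra 212 (1999).
\bibitem[CQ]{CQ} J. Cuntz, D. Quillen, \emph{Cyclic homology and nonsingularity}, J. Amer. Math. Soc. 8 (1995).
\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).
\bibitem[GE]{GE} A. Garc\'ia Elsener, \emph{Monomial Gorenstein algebras and the stably Calabi--Yau property}, arXiv:1807.07018.
\bibitem[Gi]{Gi} V. Ginzburg, \emph{Calabi--Yau algebras}, arXiv:math/0612139.
\bibitem[HaI]{HaI} N. Hanihara, O. Iyama, \emph{Silting correspondences and Calabi--Yau dg algebras}, arXiv:2508.12836.
\bibitem[HI]{HI} M. Herschend, O. Iyama, \emph{Selfinjective quivers with potential and 2-representation-finite algebras}, Compos. Math. 147 (2011).
\bibitem[IY]{IY} O. Iyama, D. Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).
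\bibitem[JM]{JM} G. Jasso, F. Muro, \emph{The derived Auslander--Iyama correspondence II: Bimodule Calabi--Yau structures}, arXiv:2509.22625.
\bibitem[K1]{K1} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem[K2]{K2} B. Keller, \emph{On differential graded categories}, International Congress of Mathematicians, Vol. II, Eur. Math. Soc., 2006.
\bibitem[KL]{KL} B. Keller, J. Liu, \emph{On Amiot's conjecture}, arXiv:2311.06538.
\bibitem[KR]{KR} B. Keller, I. Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. 211 (2007).
\bibitem[KeY]{KeY} B. Keller, D. Yang, \emph{Derived equivalences from mutations of quivers with potential}, Adv. Math. 226 (2011).
\bibitem[Ko]{Ko} A. S. Kortegaard, \emph{Derived equivalences of self-injective 2-Calabi--Yau tilted algebras}, arXiv:2205.11309.
\bibitem[L1]{L1} S. Ladkani, \emph{Perverse equivalences, BB-tilting, mutations and applications}, arXiv:1001.4765.
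\bibitem[L2]{L2} S. Ladkani, \emph{2-CY-tilted algebras that are not Jacobian}, arXiv:1403.6814.
\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1998.
\bibitem[M]{M} Y. Mizuno, \emph{On mutations of selfinjective quivers with potential}, J. Pure Appl. Algebra 219 (2015), arXiv:1210.3166.
\bibitem[Q]{Q} D. Quillen, \emph{Cyclic homology and algebra extensions}, $K$-Theory 3 (1989).
\bibitem[R1]{R1} J. Rickard, \emph{Morita theory for derived categories}, J. Lond. Math. Soc. 39 (1989).
\bibitem[R2]{R2} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).
\bibitem[R3]{R3} J. Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra 142 (1991).
\bibitem[V]{V} M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. 21 (2015).
\bibitem[Y]{Y} D. Yang, \emph{From objects finitely presented by a rigid object in a triangulated category to 2-term complexes}, with an appendix by O. Iyama, arXiv:2509.08246.
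\end{thebibliography}

\end{document}
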